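\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\ds{\mathsf{s}}
\def\ii{\mathrm{i}}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}
\def\C{\mathbb C}\def\F{\mathbb F}\def\PP{\mathbb P}
\def\bP{\mathbf P}\def\bE{\mathbf E}\def\one{\mathbf 1}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cD{\mathcal D}
\def\cE{\mathcal E}\def\cG{\mathcal G}\def\cL{\mathcal L}
\def\cN{\mathcal N}\def\cO{\mathcal O}\def\cP{\mathcal P}
\def\cQ{\mathcal Q}\def\cR{\mathcal R}\def\cS{\mathcal S}
\def\cU{\mathcal U}\def\cZ{\mathcal Z}
\def\fp{\mathfrak p}\def\fr{\mathfrak r}
\def\SL{\operatorname{SL}}\def\PGL{\operatorname{PGL}}
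\def\adj{\operatorname{adj}}\def\diag{\operatorname{diag}}
\def\ord{\operatorname{ord}}\def\Nm{\operatorname{Nm}}

\begin{document}

\title[Limit laws for Dedekind sums over small subgroups]
{Limit laws for Dedekind sums over small subgroups and roots of polynomial congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a monic irreducible integer polynomial of degree at least three. We prove that, for almost all moduli $n$ for which $f$ has a root, the Dedekind sums $\ds(\nu,n)$ at the roots $\nu$ obey Vardi's Cauchy law, although there are only $(\log n)^{O(1)}$ roots. The partial quotients of $\nu/n$ obey the Poisson and stable laws of a random fraction. For cyclotomic $f$ we find the limit law of the sum of Dedekind sums over a subgroup of fixed odd order. This proves, for almost all such moduli, the analogue of a conjecture of Louboutin for primes.
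\end{abstract}

\maketitle

\section{Introduction}

\subsection{Dedekind sums and small subgroups}
For coprime integers $a$ and $n\ge1$, the \emph{Dedekind sum} is
\[
\ds(a,n)=\sum_{c=1}^{n-1}\left(\frac cn-\frac12\right)\left(\left\{\frac{ac}n\right\}-\frac12\right).
\]
It depends on the whole continued fraction $\{a/n\}=[0;a_1,\ldots,a_l]$, since by Barkan~\cite{Bar} and Hickerson~\cite{Hick}
\begin{equation}\label{eq:BH}
12\,\ds(a,n)=\sum_{m=1}^l(-1)^{m+1}a_m+O(1).
\end{equation}
Vardi~\cite{Var} proved that $2\pi\ds(a,n)/\log n$ tends in law to the standard Cauchy distribution when both $a$ and $n$ vary; see also~\cite{BD}. After the tail bounds of~\cite{ABH}, the average over $n$ has very recently been removed by El-Baz, Str\"ombergsson and Wu~\cite{ESW}. These results use all $\varphi(n)$ numerators.

The applications to $L$-functions involve very few numerators. For a subgroup $H$ of $(\Z/n\Z)^*$ put
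\[
S(H,n)=\sum_{h\in H}\ds(h,n).
\]
If $p$ is prime and $H$ has odd order, the mean square of $L(1,\chi)$ over the odd characters trivial on $H$ equals $2\pi^2S(H,p)/p$. This leads to bounds on relative class numbers~\cite{Lou1,LoMu,MuSh}. Improving on Louboutin and Munsch~\cite{LoMu}, Borda, Munsch and Shparlinski~\cite{BMS} showed that if $\lambda$ has order $d\ge3$ modulo $p$, then $\ds(\lambda,p)$ and the sum of the partial quotients of $\lambda/p$ are $O(p^{1-1/\varphi(d)})$. For prime $d\ge5$ this is attained at the primes $(a^d-1)/(a-1)$.

The worst case is thus understood, but the typical case is not. On the basis of extensive computations, Louboutin~\cite[Section~2]{Lou2} conjectured that, for $H$ of fixed odd order,
\begin{equation}\label{eq:Lou}
12\,S(H,p)\le p
\end{equation}
for at least half of the relevant primes. In his tables, for orders $5$ to $15$, the proportion is close to $1/2$.

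The difficulty is that $\lambda$ is a root of the cyclotomic congruence $\Phi_d(\lambda)\equiv0$, whose degree is at least four in all non-trivial cases. Much is known about roots of quadratic congruences~\cite{DFI,MW}, and lattices related to cubic congruences are studied in~\cite{Wel}. In general degree one has Hooley's theorem~\cite{Hoo} that the roots $\nu/n$ are equidistributed in $[0,1]$ as $n$ runs over all moduli, and its refinement to almost all individual moduli~\cite{KS}. This describes any fixed number of initial partial quotients, whereas~\eqref{eq:BH} involves about $\log n$ of them and is governed by a few rare large ones.

\subsection{Summary of results and methods}
We determine the limit law of Dedekind sums in the setting of~\cite{Hoo,KS}, for every monic irreducible polynomial of degree at least three. Theorem~\ref{thm:CF} gives the joint laws of the partial quotients of $\nu^e/n$ for several exponents $e$. The Cauchy law is Corollary~\ref{cor:Cauchy}. Theorem~\ref{thm:sub} gives the law of $S(H,n)$ and shows that~\eqref{eq:Lou}, with $n$ in place of $p$, holds half of the time. Our moduli are typical, hence composite, and the conjecture for primes remains open.

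The main step, Theorem~\ref{thm:lat}, says that the lattice $\{(a,b):a\equiv\nu b\bmod n\}$ equidistributes independently at any finite number of times of the geodesic flow, at a polynomially small scale. Multiplying $n$ by a prime $r$ replaces each of these lattices by a Hecke neighbour. Which neighbours occur is decided by the reduction, modulo a prime above $r$, of a point $\xi\in\PP^1(K)^k$ that does not depend on $r$; here $K$ is the field generated by a root of $f$. We use the prime factors of $n$ in three ways.
\begin{itemize}
\item Several large factors, with Goursat's lemma, show that $\xi$ does not concentrate on any hypersurface whose degree is a small power of $n$.
\item One more large factor, with a larger sieve in $k$ dimensions, shows that the lattices avoid any sufficiently regular set of very small measure.
\item The small factors turn this upper bound into an asymptotic formula.
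\end{itemize}

The sieve combines Gallagher's idea~\cite{Gal} with the determinant method~\cite{BP,HB}, as Helfgott and Venkatesh~\cite{HV} did in dimension two; see also~\cite{Wal}. Averaging over small prime factors follows Daboussi and K\'atai~\cite{Kat}, and the use of the spectral gap for Hecke points is as in~\cite{COU}. The passage from large partial quotients to the Cauchy law, and the reversal of the continued fraction, are also used in~\cite{ESW}.

\subsection{Notation and conventions}
Throughout, $X\to\infty$ and
\[
Y=\log X,\qquad U=\exp(Y^{1/4}),\qquad V=\exp(Y^{1/3}),\qquad \kappa=\frac{12\log2}{\pi^2}.
\]
Implied constants may depend on $f$ and on the other fixed parameters. The constant in $O(\eta)$ is independent of $\eta$ and of the parameters chosen after it. For a matrix, $\|\cdot\|$ is the operator norm and $\adj$ is the adjugate.

Lattices consist of row vectors. The space $\cL=\SL_2(\Z)\backslash\SL_2(\R)$ of unimodular lattices carries the Haar probability measure and the metric induced by a left invariant Riemannian metric on $\SL_2(\R)$. Products carry the maximum metric.

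\section{Limit laws for Dedekind sums}

\subsection{Dedekind sums at roots of congruences}
Fix a monic irreducible $f\in\Z[x]$ of degree at least $3$ and a root $\theta\in\C$. Let $\cO$ be the ring of integers of $K=\Q(\theta)$. Let $\cR(n)$ be the set of roots of $f$ modulo $n$, put $\rho(n)=\#\cR(n)$, and let
\[
\cN=\{n\ge1:\ \gcd(n,f(0)\operatorname{disc}f)=1,\ \rho(n)>0\}.
\]
We say that a function of $(\nu,n)$ \emph{converges in law for almost all $n$} if, with $\nu$ uniform in $\cR(n)$, it converges in law as $n\to\infty$ in a subset of $\cN$ of relative natural density one.

A finite set $\cE$ of positive integers is \emph{admissible} if each $\theta^e$, $e\in\cE$, has degree at least $3$, and $1,\theta^e,\theta^{e'},\theta^{e+e'}$ are linearly independent over $\Q$ for distinct $e,e'\in\cE$. The set $\{1\}$ is always admissible.

A \emph{test function} is a Lipschitz function $\psi:\R\to\R$ which equals $Ax+B|x|$ near $0$, for some constants $A,B$. For $\{\lambda/n\}=[0;a_1,\ldots,a_l]$ with $a_l\ge2$, put
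\begin{align*}
\Sigma_\psi(\lambda,n)&=\sum_{m=1}^l\psi\left(\frac{(-1)^{m+1}a_m}{\log n}\right)-\frac{12B}{\pi^2}(\log\log n-1),\\
I(\psi)&=\frac6{\pi^2}\int_\R\left(e^{\ii\psi(x)}-1-\ii(Ax+B|x|)\one_{|x|\le1}\right)\frac{dx}{x^2}.
\end{align*}

\begin{thm}\label{thm:CF}
Let $\cE$ be admissible and let $\psi_e$, $e\in\cE$, be test functions. For almost all $n$, the vector $(\Sigma_{\psi_e}(\nu^e,n))_{e\in\cE}$ converges in law to a vector with independent coordinates, whose characteristic functions are $y\mapsto\exp I(y\psi_e)$.
\end{thm}

For $\psi(x)=x/12$ we have $I(y\psi)=-|y|/(2\pi)$, so~\eqref{eq:BH} gives the Cauchy law.

\begin{cor}\label{cor:Cauchy}
As $n\to\infty$ in a subset of $\cN$ of relative density one, for every $z\in\R$,
\[
\frac1{\rho(n)}\#\left\{\nu\in\cR(n):\ \ds(\nu,n)\le\frac z{2\pi}\log n\right\}\longrightarrow\frac12+\frac{\arctan z}\pi .
\]
\end{cor}

If $\psi$ vanishes near $0$, the limit in Theorem~\ref{thm:CF} is the sum of $\psi$ over a Poisson process of intensity $6\,dx/(\pi^2x^2)$. Approximating $\one_{|x|>z}$ from above and below gives the first assertion below, and $\psi(x)=|x|$ gives the second.

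\begin{cor}\label{cor:digits}
Write $\{\nu/n\}=[0;a_1,\ldots,a_l]$. For almost all $n$, the ratio $\max_m a_m/\log n$ converges in law to the distribution function $\exp(-12/(\pi^2z))$, $z>0$, and
\[
\frac1{\log n}\sum_{m=1}^la_m-\frac{12}{\pi^2}\log\log n
\]
converges in law to a stable distribution of index $1$.
\end{cor}

\begin{rem}\label{rem:degree}
The condition on the degree cannot be dropped. If $\nu^2\equiv-1\pmod n$ then $\ds(\nu,n)=0$. If $\nu^2+\nu+1\equiv0\pmod n$ then $\ds(\nu,n)=(n-1)/(12n)$, see~\cite{Lou1,Lou2}.
\end{rem}

\subsection{Correlations and sums over subgroups}
Take $f=\Phi_d$ with $\varphi(d)\ge4$. Then $\cN$ consists of the integers all of whose prime factors are $1$ modulo $d$, and each $\lambda\in\cR(n)$ generates a subgroup $\langle\lambda\rangle$ of order $d$. A typical $n\in\cN$ has about $(\log\log n)/\varphi(d)$ prime factors, and so fewer than $(\log n)^{0.35}$ roots. Apart from Remark~\ref{rem:degree}, the identity $\ds(\lambda^{-1},n)=\ds(\lambda,n)$ turns out to be the only correlation inside a subgroup of odd order.

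\begin{thm}\label{thm:sub}
Let $d\ge5$ be odd, let $f=\Phi_d$, and let $\lambda$ be uniform in $\cR(n)$. For almost all $n$, the variables
\[
2\pi\,\ds(\lambda^e,n)/\log n,\qquad 1\le e<d/2,\quad e\ne d/3,
\]
converge in law to independent standard Cauchy variables, and
\[
\frac{2\pi}{d-\gcd(d,3)}\cdot\frac{S(\langle\lambda\rangle,n)-n/12}{\log n}
\]
converges in law to a standard Cauchy variable. In particular, for almost all $n\in\cN$, the inequality $12\,S(H,n)\le n$ holds for a proportion $1/2+o(1)$ of the subgroups $H=\langle\lambda\rangle$.
\end{thm}

\subsection{Joint equidistribution of lattices}\label{sec:lat}
We return to a general $f$ and fix an admissible $\cE$. To treat individual moduli we work with two independent roots. A \emph{triple} is $\omega=(n,\nu_1,\nu_2)$ with $n\in\cN$ and $\nu_1,\nu_2\in\cR(n)$. Put $N(Z)=\#(\cN\cap[1,Z])$. The probability measure $\bP_Z$, with expectation $\bE_Z$, gives mass $N(Z)^{-1}\rho(n)^{-2}$ to each triple with $n\le Z$.

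The letters $\fp,\fr$ denote prime ideals of $\cO$ of degree one, with norms $p,r\in\cN$. If $r\nmid n$, we write $\omega\fr$ for the triple of modulus $nr$ which reduces to $\omega$ modulo $n$ and satisfies $\nu_1\equiv\nu_2\equiv\theta\pmod\fr$. We say that $\fr$ \emph{divides} $\omega\fr$. A set $\cA$ of triples is \emph{rough} if $\omega\in\cA$ is equivalent to $\omega\fp\in\cA$ whenever $p\le V$ and $p\nmid n$.

A \emph{label} is a pair $\ell=(c,e)\in\{1,2\}\times\cE$. Put $\lambda_\ell=\nu_c^e$, $\theta_\ell=\theta^e$ and
\begin{align*}
\Lambda_\ell(\omega)&=\{(a,b)\in\Z^2:\ a\equiv\lambda_\ell b\pmod n\},\\
L_{\ell,\tau}(\omega)&=n^{-1/2}\Lambda_\ell(\omega)\diag(X^\tau,X^{-\tau})\in\cL .
\end{align*}

\begin{thm}\label{thm:lat}
Let $k\ge1$ and $0<\sigma,\eta<1/10$. There are $\varepsilon>0$ and, for large $X$, a rough set $\cG$ with $\bP_X(\cG)\ge1-\eta$, with the following property. Let $\ell_1,\ldots,\ell_k$ be labels and let $|\tau_i|\le1/2-\sigma$, where $|\tau_i-\tau_j|\ge\sigma$ whenever $i\ne j$ and $\ell_i=\ell_j$. Then
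\[
\bE_X\,\one_\cA\left(F(L_{\ell_1,\tau_1},\ldots,L_{\ell_k,\tau_k})-\int_{\cL^k}F\right)=o(1),
\]
uniformly over rough sets $\cA\subseteq\cG$ and $X^\varepsilon$-Lipschitz functions $F:\cL^k\to[0,1]$.
\end{thm}

\section{Preliminaries}

\subsection{Continued fractions of random numbers and lattices}
Fix a test function $\psi$. Let $(\cZ_t)_{t\ge0}$ be the L\'evy process with $\bE e^{\ii y\cZ_t}=e^{tI(y\psi)}$. For $x=[0;a_1,a_2,\ldots]$, with convergents $p_m/q_m$, put
\[
\Sigma(x;M)=\sum_{m\le M}\psi\left((-1)^{m+1}a_m/Y\right),\qquad b_\psi=\frac{12B}{\pi^2}(\log Y-1).
\]
We use three classical facts. Under the Gauss measure, $a_m\ge a$ has probability $\log(1+1/a)/\log2$ for integers $a\ge1$. Under the same measure there is $c>0$ such that
\begin{equation}\label{eq:mix}
\bP(E\cap E')=\left(1+O(e^{-cj})\right)\bP(E)\bP(E')
\end{equation}
if $j\ge1$, the event $E$ depends on $a_1,\ldots,a_m$, and $E'$ depends on $a_{m+j},a_{m+j+1},\ldots$; see~\cite{IK}. Finally, by the law of the iterated logarithm~\cite{PS}, almost every $x$ satisfies
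\begin{equation}\label{eq:Levy}
\log q_m=m/\kappa+O_x(m^{2/3}).
\end{equation}
The next lemma is standard.

\begin{lem}\label{lem:real}
Let $x\in(0,1)$ have a fixed absolutely continuous law. The finite-dimensional distributions of $\Sigma(x;\kappa tY)-tb_\psi$ converge to those of $\cZ_t$. Also, for fixed $t\ge0$, the sum of $a_m/Y$ over $|m-\kappa tY|\le Y^{3/4}$ tends to $0$ in probability.
\end{lem}

\begin{proof}
First take the Gauss measure. In the last assertion, with probability $1-o(1)$ none of the $a_m$ exceeds $Y$, and the truncated sum has mean $O(Y^{-1/4}\log Y)$.

Fix a small $\beta>0$. Consider the points $(m/(\kappa Y),(-1)^{m+1}a_m/Y)$ with $a_m>\beta Y$. By~\eqref{eq:mix}, their factorial moments converge to those of the Poisson process of intensity $6\,dt\,dz/(\pi^2z^2)$ on $|z|>\beta$. Hence so does their law.

Next, $\bE\,a_m\one_{a_m\le T}=(\log T-1+o(1))/\log2$. So the terms of $\Sigma(x;\kappa tY)$ with $a_m\le\beta Y$ have total mean $tb_\psi+12\pi^{-2}Bt\log\beta+o(1)$. By~\eqref{eq:mix} their sum has variance $O(\beta)+o(1)$. The term with $\log\beta$ is exactly the compensator in $I(\psi)$ over $\beta<|z|\le1$. Letting $\beta\to0$ proves the first assertion.

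Any density can be approximated in $L^1$ by a function of finitely many partial quotients. The first $Y^{3/4}$ terms are negligible, so~\eqref{eq:mix} gives the general case.
\end{proof}

A vector $\mathbf v=(u,v)$ of a lattice $L$, with $v>0$, is \emph{minimal} if the box $[-|u|,|u|]\times[-v,v]$ contains no point of $L$ other than $0,\pm\mathbf v$. Order the minimal vectors by $v$. If $u\ne0$ and $\mathbf v$ has a predecessor $(u^-,v^-)$, put $a(\mathbf v)=\operatorname{sgn}(u)\lfloor|u^-/u|\rfloor$; otherwise put $a(\mathbf v)=0$. For $s<t$ define
\[
W_\psi(L;s,t)=\sum_{\substack{\mathbf v\text{ minimal}\\X^s\le v<X^t}}\psi(a(\mathbf v)/Y)-(t-s)b_\psi .
\]
Take $0<\lambda_\ell<n$. By the best approximation property, the minimal vectors of $\Lambda_\ell$ with $1<v<n/2$ are the vectors $(q_m\lambda_\ell-p_mn,q_m)$ in this range, formed from the convergents of $\lambda_\ell/n$. For these, $a(\mathbf v)=(-1)^ma_{m+1}$. Therefore
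\begin{equation}\label{eq:window}
W_\psi(L_{\ell,\tau};s,t)=\sum_{X^{\tau+s}\le q_m/\sqrt n<X^{\tau+t}}\psi\left(\frac{(-1)^ma_{m+1}}Y\right)-(t-s)b_\psi,
\end{equation}
provided that the range for $q_m$ lies in $(1,n/2)$.

\begin{lem}\label{lem:Haar}
Let $L\in\cL$ be Haar distributed.
\begin{itemize}
\item[(a)] Any fixed finite family of variables $W_\psi(L;s,t)$ with $0\le s<t$ converges jointly in law to the increments $\cZ_t-\cZ_s$.
\item[(b)] Fix $0\le s<t\le\varepsilon/5$. With probability $1-o(1)$, the function $W_\psi(\cdot\,;s,t)$ is constant on the ball of radius $X^{-\varepsilon}$ about $L$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Almost surely the minimal vectors form a two-sided sequence $\mathbf v_m=(u_m,v_m)$, in which the $u_m$ alternate in sign, consecutive vectors form a basis, and $\mathbf v_{m+1}=\mathbf v_{m-1}+|a(\mathbf v_m)|\mathbf v_m$. Let $\mathbf v_0$ be the first with $v\ge1$ and $u>0$, and put $x=u_0/|u_{-1}|$. The law of $x$ is absolutely continuous, because $L$ has only countably many bases. For $m\ge0$ we have $a(\mathbf v_m)=(-1)^ma_{m+1}(x)$ and $v_m=q_m(x)v_0+p_m(x)v_{-1}$. Now apply~\eqref{eq:Levy} and Lemma~\ref{lem:real}.

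(b) Consider the string of minimal vectors from the last one with $v<X^s$ to the first one with $v\ge X^t$. Haar measure is invariant under diagonal matrices, so with probability $1-o(1)$ they all have length at most $YX^t$. By Siegel's mean value formula, with probability $1-O(X^{-\varepsilon/4})$ no non-zero vector of length at most $X^{\varepsilon/4}$ lies within $X^{-\varepsilon/2}$ of one of the lines
\[
u=0,\qquad v=0,\qquad v=X^s,\qquad v=X^t.
\]
As $L$ moves in the ball these vectors move by $O(X^{-3\varepsilon/4})$, so none crosses a line. Applied to sums and differences, this shows that all comparisons of $|u|$, and of $|v|$, between vectors of length at most $X^{\varepsilon/4}/2$ are preserved. So the string remains a string of consecutive minimal vectors, and the terms of $W_\psi$ do not change.
\end{proof}

\subsection{Sums with limited independence}

\begin{lem}\label{lem:kwise}
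Given finitely many L\'evy processes $\cZ^{(\ell)}$ and $\eta>0$, there is $k$ with the following property. Let $J\ge1$ and $0<t\le1/J$. Let $W_{\ell,m}$, $1\le m\le J$, have the law of $\cZ^{(\ell)}_t$, and suppose that any $k$ or fewer of all these variables are independent. Then
\[
\left|\bE\exp\Bigl(\ii\sum_{\ell,m}W_{\ell,m}\Bigr)-\prod_\ell\bE\exp\bigl(\ii\cZ^{(\ell)}_{Jt}\bigr)\right|\le\eta .
\]
\end{lem}

\begin{proof}
Each $W=W_{\ell,m}$ satisfies $|1-\bE e^{\ii yW}|\le t|I_\ell(y)|$, where the characteristic exponent $I_\ell$ is continuous and vanishes at $0$. By the truncation inequality we can therefore fix $M\ge1$, independent of $J$ and $t$, with $\sum\bP(|W_{\ell,m}|>M)\le\eta/8$.

Put $W'=W\one_{|W|\le M}$. From $\bE(1-\cos(W/M))\ll t$ and $\bE\sin W\ll t$ we get $\bE W'^2+|\bE W'|\ll_Mt$. Let $S$ be the sum of the $W'_{\ell,m}$ and $S^*$ the sum of independent copies. Then $\bE e^{\pm2S^*}\ll_M1$, and the first $k$ moments of $S$ and $S^*$ agree. For even $k$, Taylor's formula gives
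\[
|\bE e^{\ii S}-\bE e^{\ii S^*}|\le2\,\bE(S^*)^k/k!\ll_M2^{-k}.
\]
This is at most $\eta/2$ for large $k$, and the two truncations cost at most $\eta/2$.
\end{proof}

\subsection{A larger sieve in several dimensions}
Let $\cP(R)$ be the set of $\fr$ with $R<r\le2R$, so that $\#\cP(R)\asymp R/\log R$ for large $R$. We write $\bE_\fr$ for the average over $\cP(R)$.

A \emph{form} is a non-zero complex polynomial in $k$ pairs of variables which is homogeneous in each pair. Its \emph{degree} is the largest of the $k$ degrees. A point $\xi=(\xi_1,\ldots,\xi_k)\in(\cO^2)^k$ \emph{reduces into} $E\subseteq\PP^1(\F_r)^k$ if no $\xi_i$ vanishes modulo $\fr$ and the class of $\xi$ modulo $\fr$ lies in $E$.

\begin{lem}\label{lem:sieve}
Let $R\le X$ be large. Let $\mu$ be a measure of mass at most $1$ on a finite set, and let $\xi$ be a map from this set to $(\cO^2)^k$ whose coordinates have all conjugates of size at most $X^{O(1)}$. Assume that
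\[
\mu(P(\xi)=0)\le R^{-k-6}
\]
for every form $P$ of degree at most $R$. Split the set into at most $R^3$ cells. To each cell attach sets $E_\fr\subseteq\PP^1(\F_r)^k$, $\fr\in\cP(R)$, with $\bE_\fr\#E_\fr\le\alpha R^k$. Then
\[
\bE_\fr\,\mu(\xi\text{ reduces into the set $E_\fr$ of its cell})\ll\alpha^{1/(k+1)}Y+R^{-1}.
\]
\end{lem}

\begin{proof}
Cells of mass less than $R^{-4}$ contribute at most $1/R$. Condition on one of the other cells. Each form of degree at most $R$ now vanishes with probability at most $R^{-k-2}$. Let $\beta$ be the conditional value of the average in question. We may assume that $\beta\ge2/R$.

Put $D=\lfloor R\rfloor$ and $M=(D+1)^k$. Sample $M$ independent points $\xi$. Let $\Delta\in\cO$ be the determinant of the values at these points of the $M$ monomials of multidegree $(D,\ldots,D)$, with one row for each point. Some form of this multidegree vanishes at any $M-1$ given points. So each row lies in the span of the earlier rows with probability at most $R^{-k-2}$, and $\Delta=0$ has probability at most $1/R$.

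Let $s_{\fr,y}$ be the number of sample points with class $y$ modulo $\fr$. It follows that we can fix a sample with
\[
\Delta\ne0,\qquad\bE_\fr\sum_{y\in E_\fr}s_{\fr,y}\ge\beta M/2 .
\]

Consider $s$ points with the same class, and work in the local ring at $\fr$. Divide each pair by a unit coordinate and translate. Up to units, the $s$ rows become the values of fixed integral polynomials in $k$ variables at $s$ points with all coordinates divisible by $\fr$. Each $s\times s$ minor of these rows is an integral combination of determinants formed with $s$ distinct monomials. The $j$-th monomial in order of degree has degree at least $j^{1/k}-1$. So each minor has valuation at least $\frac12s^{1+1/k}-s$.

Laplace expansion along these groups of rows and H\"older's inequality give
\[
\bE_\fr\ord_\fr\Delta\ge\frac12\,\bE_\fr\sum_{y\in E_\fr}s_{\fr,y}^{1+1/k}-M\ge\frac{(\beta M/2)^{1+1/k}}{2\alpha^{1/k}R}-M .
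\]
On the other hand $\bE_\fr\ord_\fr\Delta\ll R^{-1}\log|\Nm\Delta|\ll MY$. Since $M^{1/k}\ge R$, we obtain $\beta^{1+1/k}\ll\alpha^{1/k}Y$.
\end{proof}

\subsection{Prime factors of the modulus}
By Hensel's lemma, $\cN$ is the semigroup generated by the primes it contains. By Chebotarev's theorem these have a density $c_0>0$, and by~\cite[\S2]{Ser}
\begin{equation}\label{eq:count}
N(Z)\sim c_1Z(\log Z)^{c_0-1},\qquad c_1>0.
\end{equation}

\begin{lem}\label{lem:factors}
There is $c>0$ such that, for fixed $0<\delta<\delta'\le1$ and large $X$, each of the following events has $\bP_X$-probability $O((\delta/\delta')^c)$, with a constant depending only on $f$:
\begin{itemize}
\item[(i)] no $\fr$ with $X^\delta<r\le X^{\delta'}$ divides $\omega$;
\item[(ii)] for a given $e\in\cE$, we have $\nu_1^e\equiv\nu_2^e\pmod p$ for all primes $p\mid n$ with $X^\delta<p\le X^{\delta'}$.
\end{itemize}
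\end{lem}

\begin{proof}
The conditional probability given $n$ is a multiplicative function $g$ with $0\le g\le\one_\cN$. At the completely split primes of the range we have $g(p)\le1/3$. Now use~\eqref{eq:count}, Chebotarev's theorem, and the bound
$\sum_{n\le X}g(n)\ll XY^{-1}\exp\bigl(\sum_{p\le X}g(p)/p\bigr)$ from~\cite[Chapter~0]{HT}.
\end{proof}

Large prime factors are extracted as follows. Let $X^{1/2}\le Z\le X$, and let $\cS$ be a set of pairs $(\omega,\fr)$ with $r\nmid n$ and $X^\delta<r\le X^{\delta'}$, where $\delta'\le1/4$. By~\eqref{eq:count},
\begin{equation}\label{eq:extract}
\bP_Z(\{\omega\fr:(\omega,\fr)\in\cS\})\ll\sum_R\bE_\fr\,\bP_{Z/R}((\omega,\fr)\in\cS),
\end{equation}
where $R$ runs over the $O(Y)$ numbers $2^jX^\delta<X^{\delta'}$, $j\ge0$.

For the small factors, let $\cQ$ consist of one ideal $\fp$ above each prime $p\in\cN\cap(U,V]$, with at most $U^{2/3}$ omissions. A \emph{block} is a set $\cB$ of $\lfloor Y^{1/2}\rfloor$ elements of $\cQ$. We write $q$ for the product of their norms, so that $q=X^{o(1)}$. For a function $\Psi$ on triples and $\gcd(n,q)=1$, put
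\[
\Psi_\cB(\omega)=\frac1{\#\cB}\sum_{\fp\in\cB}\Psi(\omega\fp).
\]

\begin{lem}\label{lem:small}
Let $|\Psi|\le1$ and let $\cA$ be rough. Suppose that, for each fixed $\beta>0$,
\begin{equation}\label{eq:block}
\bP_Z\bigl(\omega\in\cA,\ \gcd(n,q)=1,\ |\Psi_\cB(\omega)|>3\beta\bigr)=o(1)
\end{equation}
uniformly over blocks $\cB$ and $X/V\le Z\le X$. Then $\bE_X\one_\cA\Psi=o(1)$.
\end{lem}

\begin{proof}
Put $w_\fp=1/(p\rho(p)^2)$ and $w=\sum_{\fp\in\cQ}w_\fp$, so that $w\to\infty$. By~\eqref{eq:count}, the probability that $\fp$ divides $\omega$ is $(1+o(1))w_\fp$, and for two distinct ideals it is $(1+o(1))w_\fp w_{\fp'}$, uniformly. So the number of $\fp\in\cQ$ dividing $\omega$, divided by $w$, tends to $1$ in $L^2$. As $\cA$ is rough, this gives
\[
\bE_X\one_\cA\Psi=\frac1w\sum_{\fp\in\cQ}w_\fp\,\bE_{X/p}\bigl(\one_\cA(\omega)\one_{p\nmid n}\Psi(\omega\fp)\bigr)+o(1).
\]
Split $\cQ$ into blocks in which $\rho(p)$ is constant and $p$ varies by a factor at most $1+1/Y$. The ideals left over have total weight $O(Y^2/U)$. Within a block, at a relative cost $o(1)$, we may replace $w_\fp$ and $X/p$ by common values and impose $\gcd(n,q)=1$. Now apply~\eqref{eq:block}.
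\end{proof}

\section{Proofs of the limit laws}

\subsection{Non-concentration on hypersurfaces}
Fix the data of Theorem~\ref{thm:lat}. We choose $\delta_1\le\sigma/2$ and then, successively, $\delta_j<\delta_{j-1}/(10^4k)$ for $2\le j\le k+1$.

Let $\cG_1$ be the set of triples such that, for each $e\in\cE$, some prime $p\mid n$ with $p>X^{\delta_1}$ has $\nu_1^e\not\equiv\nu_2^e\pmod p$. For $j\ge2$, let $\cG_j$ be the set of triples in $\cG_{j-1}$ divisible by some $\fr$ with
\begin{equation}\label{eq:range}
X^{\delta_j}<r\le X^{\delta_{j-1}/(10^4k)}.
\end{equation}
These sets are rough. The ranges are disjoint, so every element of $\cG_j$ is $\omega\fr$ with $\omega\in\cG_{j-1}$ and $r$ as in~\eqref{eq:range}. By Lemma~\ref{lem:factors} we can take the $\delta_j>0$ so small that $\cG=\cG_{k+1}$ has probability at least $1-\eta$.

Write $\Lambda_i,\lambda_i,\theta_i,L_i$ for the objects attached to $(\ell_i,\tau_i)$. Let $g_i=g_i(\omega)$ be a matrix of determinant $n$ whose rows are a basis of $\Lambda_i$, chosen so that
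\[
\tilde g_i=n^{-1/2}g_i\diag(X^{\tau_i},X^{-\tau_i})\in\SL_2(\R)
\]
has least norm. The entries of $g_i$ are coprime, as $(\lambda_i,1)\in\Lambda_i$, and have size at most $X^{O(1)}$. We call $\omega$ \emph{$\gamma$-tame} if $\|\tilde g_i\|\le X^\gamma$ for all $i$. Put
\[
\xi_i(\omega)=g_i\binom1{-\theta_i}\in\cO^2,\qquad\xi=(\xi_1,\ldots,\xi_k).
\]

If $r\nmid n$, then $\xi_i\not\equiv0\pmod\fr$ and
\begin{equation}\label{eq:sublattice}
\Lambda_i(\omega\fr)=\{vg_i(\omega):\ v\in\Z^2,\ v\,\xi_i(\omega)\in\fr\}.
\end{equation}
Hence $g_i(\omega\fr)=h_ig_i(\omega)$ for an integer matrix $h_i$ with
\begin{equation}\label{eq:h}
\det h_i=r,\qquad\xi_i(\omega\fr)=h_i\xi_i(\omega)\equiv0\pmod\fr .
\end{equation}
Moreover $h_i=\sqrt r\,\tilde g_i(\omega\fr)\tilde g_i(\omega)^{-1}$. So $\|h_i\|\le\sqrt rX^{2\gamma}$ if $\omega$ and $\omega\fr$ are both $\gamma$-tame.

\begin{lem}\label{lem:basic}
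Let $X^{1-\sigma}\le Z\le X$ and fix $0<\gamma\le\sigma/10$.
\begin{itemize}
\item[(a)] The $\bP_Z$-probability that $\omega$ is not $\gamma$-tame is $O(X^{-\gamma})$.
\item[(b)] Each point of $\PP^1(\C)$ is the class of $\xi_i$ with $\bP_Z$-probability at most $X^{-1/2}$.
\item[(c)] Let $\omega\in\cG_1$ be $\gamma$-tame and $i\ne j$. Then $\det(\xi_i,B\xi_j)\ne0$ for every non-singular integer matrix $B$ with $\|B\|\le X^{\delta_1}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) If $\|\tilde g_i\|>X^\gamma$, then $\Lambda_i$ contains $(a,b)\ne0$ with $a\ll Z^{1/2}X^{-\tau_i-\gamma}$ and $b\ll Z^{1/2}X^{\tau_i-\gamma}$. Both bounds exceed $1$, so there are $O(ZX^{-2\gamma})$ such pairs. For each of them, $n$ divides the non-zero integer $\Nm(a-b\theta_i)$, which leaves $X^{o(1)}$ values of $n$. Each $n$ has mass $1/N(Z)=Z^{-1+o(1)}$.

For the other parts, let $C=(c_{uv})$ be a non-zero rational matrix. Then
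\[
\det\left(\binom1{-\theta_i},C\binom1{-\theta_j}\right)=c_{21}+c_{11}\theta_i-c_{22}\theta_j-c_{12}\theta_i\theta_j .
\]
By admissibility, this vanishes only if $\ell_i$ and $\ell_j$ have the same exponent $e$ and $C$ is scalar.

(b) Taking $j=i$, we see that the class of $\xi_i$ determines $g_i$ up to a scalar, hence up to sign. So it determines $n$.

(c) If the determinant vanishes, the exponents agree and $Bg_j=cg_i$ with $c\in\Q^*$. Here $c\in\Z$, since $g_i$ has coprime entries, and $|c|=(\det B)^{1/2}\le X^{\delta_1}$. If $\ell_i\ne\ell_j$, then $c\Lambda_i\subseteq\Lambda_j$ gives $c(\nu_1^e-\nu_2^e)\equiv0\pmod n$, contrary to $\omega\in\cG_1$. If $\ell_i=\ell_j$, then
\[
\tilde g_i^{-1}B\tilde g_j=c\diag(X^{\tau_j-\tau_i},X^{\tau_i-\tau_j}).
\]
This gives $X^\sigma\le X^{\delta_1+2\gamma}$, which is false.
\end{proof}

\begin{prop}\label{prop:hyp}
Let $1\le j\le k$ and $X^{1-\delta_j}\le Z\le X$, with $X$ large. If a form $P$ involves at most $j$ of the pairs and has degree at most $X^{\delta_j/300}$, then
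\[
\bP_Z(\omega\in\cG_j,\ P(\xi)=0)\le X^{-\delta_j/300}.
\]
\end{prop}

\begin{proof}
For $j=1$ this follows from Lemma~\ref{lem:basic}(b). Let $j\ge2$, assume the result for $j-1$, and put $\gamma=\delta_j/100$. The form $P$ has at most $kX^{\gamma/3}$ irreducible factors, and these are forms. So it suffices to prove the bound $O(YX^{-\gamma})$ for irreducible $P$. By induction we may assume that $P$ involves exactly $j$ pairs, say the first $j$.

Discard the triples that are not $\gamma$-tame, apply~\eqref{eq:extract} to the range~\eqref{eq:range}, and discard the cofactors that are not $\gamma$-tame. By Lemma~\ref{lem:basic}(a) this costs $O(YX^{-\gamma})$. Fix $R$, and note that
\[
X^{100\gamma}\le R,\qquad R^{30k}\le X^{\delta_{j-1}/300},\qquad Z/R\ge X^{1-\delta_{j-1}} .
\]
Let $\cS$ be the set of pairs $(\omega,\fr)$ such that $\omega\in\cG_{j-1}$, $r\nmid n$, both $\omega$ and $\omega\fr$ are $\gamma$-tame, and $P(\xi(\omega\fr))=0$. We need to show that
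\[
\beta=\bE_\fr\bP_{Z/R}((\omega,\fr)\in\cS)\ll X^{-\gamma}.
\]

Let $\fr,\fr'\in\cP(R)$ be independent and uniform. By the Cauchy--Schwarz inequality, $\beta^2$ is at most the probability that $(\omega,\fr)$ and $(\omega,\fr')$ both lie in $\cS$. On this event, let $h=(h_i)_{i\le j}$ and $h'=(h_i')_{i\le j}$ be the matrices from~\eqref{eq:h}. Each matrix has norm at most $R^{0.55}$, so it takes at most $R^3$ values. The irreducible forms $P\circ h$ and $P\circ h'$ both vanish at $\xi=\xi(\omega)$.

\smallskip
\emph{Case 1: the two forms are not proportional.} Their resultant with respect to the $j$-th pair is then a non-zero form in $j-1$ pairs. It vanishes at $\xi$ and has degree at most $2X^{\delta_j/150}\le X^{\delta_{j-1}/300}$. By induction and a union bound over $h,h'$, this case has probability at most $R^{6k}R^{-30k}\le1/R$.

\smallskip
Suppose now that the forms are proportional. Let $\cU$ be the set of $j$-tuples $u$ of integer matrices, of norm at most $R^2$ and with a common non-zero determinant, such that $P\circ u$ is proportional to $P$. Then $(h_i'\adj h_i)_{i\le j}\in\cU$.

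Let $\Gamma$ be the Zariski closure of the subgroup of $\PGL_2(\C)^j$ generated by $\cU$. It depends only on $P$ and $R$. It preserves the hypersurface $P=0$ in $\PP^1(\C)^j$, so it is a proper subgroup. The group $\PGL_2(\C)$ is simple and its algebraic automorphisms are inner. So by the lemmas of Goursat and Ribet~\cite[\S5.2]{Rib}, one of the following two cases occurs.

\smallskip
\emph{Case 2: the projection of $\Gamma$ to some factor $i$ is not onto.} A proper algebraic subgroup of $\PGL_2(\C)$ fixes a point of $\PP^1(\C)$, preserves a pair of points, or is one of $A_4,S_4,A_5$. So the projection has an orbit $O$ with at most $12$ points. Fix $y\in O$. Then $h_i'h_i^{-1}y\in O$. Given $h_i$, this confines $h_i'$ to $12$ hyperplanes, and hence to $O(R^{1.65})$ matrices.

Let $E_{\fr'}\subseteq\PP^1(\F_{r'})$ consist of the kernels modulo $r'$ of those among these matrices that have determinant $r'$. Then $\bE_{\fr'}\#E_{\fr'}\le R^{2/3}$, and $\xi_i$ reduces into $E_{\fr'}$ by~\eqref{eq:h}. For each fixed $\fr$, apply Lemma~\ref{lem:sieve} in dimension one, with $\alpha=R^{-1/3}$ and with cells given by the value of $h_i$. Its hypothesis holds by Lemma~\ref{lem:basic}(b). So this case has probability $O(YR^{-1/6})$.

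\smallskip
\emph{Case 3: all projections are onto, and there are $i\ne i'$ and $A\in\operatorname{GL}_2(\C)$ with $u_{i'}=Au_iA^{-1}$ in $\PGL_2(\C)$ for all $u\in\Gamma$.} Comparing determinants gives $u_{i'}A=\pm Au_i$ as matrices for $u\in\cU$. With these signs fixed, this is a linear system for $A$ with integer coefficients $O(R^2)$. If $A'$ is another solution, then $A^{-1}A'$ commutes with every $u_i$, so it is scalar. The system therefore has rank $3$, and by Cramer's rule we may take $A$ integral with $\|A\|\ll R^6$.

Apply the identity $h'_{i'}(\adj h_{i'})A=\pm Ah_i'\adj h_i$ to the vector $h_i\xi_i$. With $B=(\adj h_{i'})Ah_i$, we get from~\eqref{eq:h} that
\[
h'_{i'}B\xi_i=\pm rAh_i'\xi_i\equiv0\pmod{\fr'} .
\]
The matrix $h'_{i'}$ has rank one modulo $r'$ and also annihilates $\xi_{i'}$ modulo $\fr'$. Hence $\fr'$ divides $\det(\xi_{i'},B\xi_i)$. As $\|B\|\le R^8\le X^{\delta_1}$, this algebraic integer is non-zero by Lemma~\ref{lem:basic}(c). It has norm at most $X^{O(1)}$ and does not depend on $\fr'$. So there are $O(Y)$ choices of $\fr'$, and this case has probability $O(Y^2/R)$.

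\smallskip
Altogether $\beta\ll YR^{-1/12}\ll X^{-\gamma}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lat}}
Put $\varepsilon=\delta_{k+1}/(100k)$. Subtract the mean from $F$, so that $\int F=0$ and $|F|\le1$, and put $\Psi=F(L_1,\ldots,L_k)$. By Lemma~\ref{lem:small}, it suffices to prove~\eqref{eq:block} for $\cA=\cG$. Fix $\beta$, a block $\cB$, and $Z$.

Let $\cL_q\cong\Gamma_0(q)\backslash\SL_2(\R)$ be the space of pairs $(L,L')$, where $L\in\cL$ and $L'\subseteq L$ has index $q$, with its Haar probability measure. For a prime $r\nmid q$, the \emph{$r$-neighbours} of $(L,L')$ are the $r+1$ pairs $r^{-1/2}(L'',L'\cap L'')$, where $L''\subseteq L$ has index $r$.

Let $T_r$ average a function on $\cL_q^k$ over the $(r+1)^k$ tuples of $r$-neighbours. The known bounds towards the Ramanujan conjecture~\cite{COU,KiSa} give
\begin{equation}\label{eq:Hecke}
\Bigl\|T_rG-\int G\Bigr\|_2\le2r^{-1/4}\|G\|_2,\qquad G\in L^2(\cL_q^k),
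\end{equation}
for every level coprime to $r$, including level $1$. The case of general $k$ follows from $k=1$ by taking tensor powers.

\smallskip
\emph{Step 1: the exceptional set is very small.} For $p\mid q$, let $\pi_p(L,L')$ be the sublattice of index $p$ of $L$ containing $L'$, multiplied by $p^{-1/2}$. Let $\pi_p$ act on $\cL_q^k$ coordinatewise, and put
\[
G=\frac1{\#\cB}\sum_{p\mid q}F\circ\pi_p,\qquad\cD=\{|G|>\beta\}\subseteq\cL_q^k .
\]
Given the underlying point $\mathbf L\in\cL^k$, the variables $F\circ\pi_p$ are independent, by the Chinese remainder theorem. Their means are $T_pF(\mathbf L)$, and $\|T_pF\|_2\le2U^{-1/4}$. So by the inequalities of Hoeffding and Chebyshev, $\cD$ has measure
\[
\ll\exp(-\beta^2\#\cB/8)+U^{-1/2}\ll U^{-1/2}.
\]

\smallskip
\emph{Step 2: few neighbours are exceptional.} Let $\mathbf y\in\cL_q^k$ be a point whose underlying lattices have bases of norm at most $X^\varepsilon$, and let $r>X^{\delta_{k+1}}$. Let $\alpha$ be the proportion of the $r$-neighbours of $\mathbf y$ at which $|G|>2\beta$.

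Right translation by $u\in\SL_2(\R)^k$ commutes with taking neighbours. If $u$ is within $O(X^{-3\varepsilon})$ of the identity, it changes $G$ by $o(1)$. Hence $T_r\one_\cD(\mathbf yu)\ge\alpha$ for all $u$ within $X^{-3\varepsilon}$ of the identity. The map $u\mapsto\mathbf yu$ is injective there, and $\Gamma_0(q)$ has index $X^{o(1)}$. So these points fill a set of measure at least $X^{-10k\varepsilon}\ge r^{-1/10}$. By~\eqref{eq:Hecke},
\begin{equation}\label{eq:few}
\alpha\ll U^{-1/2}+r^{-1/4+1/20}\ll U^{-1/2}.
\end{equation}

\smallskip
\emph{Step 3: the sieve.} For $\gcd(n,q)=1$, let $\mathbf y(\omega)\in\cL_q^k$ have coordinates $(L_i,L_i')$, where
\[
L_i'=\{v\tilde g_i:\ v\in\Z^2,\ v\,\xi_i\in\fp\text{ for all }\fp\in\cB\}.
\]
By~\eqref{eq:sublattice}, $\Psi_\cB(\omega)=G(\mathbf y(\omega))$. Also, the bases $\tilde g_i$ index the $r$-neighbours of $\mathbf y(\omega)$ by $\PP^1(\F_r)^k$, and $\mathbf y(\omega\fr)$ is the neighbour indexed by the class of $\xi(\omega)$ modulo $\fr$.

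Apply~\eqref{eq:extract} to the range~\eqref{eq:range} with $j=k+1$. Cofactors that are not $\varepsilon$-tame contribute $O(YX^{-\varepsilon})$. Fix $R$, and let $\mu$ be the restriction of $\bP_{Z/R}$ to the $\varepsilon$-tame $\omega\in\cG_k$ with $\gcd(n,q)=1$. By Proposition~\ref{prop:hyp}, $\mu$ satisfies the hypothesis of Lemma~\ref{lem:sieve}.

Form cells by fixing the entries of every $\tilde g_i$ to within $X^{-4\varepsilon}$, and every $\xi_i$ modulo every $\fp\in\cB$. There are at most $X^{21k\varepsilon}\le R$ cells. Pick $\omega_0$ in a cell, and let $E_\fr$ index the $r$-neighbours of $\mathbf y(\omega_0)$ at which $|G|>2\beta$. By~\eqref{eq:few}, $\#E_\fr\ll U^{-1/2}R^k$.

For $\omega$ in the same cell we have $\tilde g_i(\omega)=\tilde g_i(\omega_0)u_i$, with $u_i$ within $O(X^{-3\varepsilon})$ of the identity, and $\mathbf y(\omega)=\mathbf y(\omega_0)u$. So $|G(\mathbf y(\omega\fr))|>3\beta$ forces $\xi(\omega)$ to reduce into $E_\fr$. By Lemma~\ref{lem:sieve}, summed over $R$, the left side of~\eqref{eq:block} is
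\[
\ll Y^2U^{-1/(2k+2)}+YX^{-\varepsilon}=o(1).
\]
This proves the theorem. \qed

\subsection{The two ends of the continued fraction}
Theorem~\ref{thm:lat} excludes $\tau$ near $\pm1/2$. There we use a simpler version of the same argument.

\begin{lem}\label{lem:ends}
For every $\eta>0$ there is $\varepsilon>0$ such that, for every label $\ell$, either sign, and uniformly over $X^\varepsilon$-Lipschitz functions $F:\R/\Z\to[0,1]$,
\[
\left|\bE_XF(\lambda_\ell^{\pm1}/n)-\int_0^1F\right|\le\eta+o(1).
\]
Here the inverse is taken modulo $n$.
\end{lem}

\begin{proof}
Let $\cA$ be the rough set of triples divisible by some $\fr$ with $X^{2\varepsilon}<r\le X^{1/100}$. For small $\varepsilon$ it has probability at least $1-\eta$. Subtract the mean from $F$. Let $\lambda(\omega)\in[0,n)$ represent $\lambda_\ell^{\pm1}$, and put $\Psi=F(\lambda/n)$. It suffices to verify~\eqref{eq:block}.

Put $F_p(x)=p^{-1}\sum_{t=0}^{p-1}F((x+t)/p)$. Since $F$ is $X^\varepsilon$-Lipschitz,
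\[
\sum_p\|F_p\|_2^2=\sum_{m\ne0}|\widehat F(m)|^2\,\#\{p:p\mid m\}\ll Y .
\]
So we may omit from $\cQ$ all $\fp$ with $\|F_p\|_2^2>U^{-1/2}$. For a block $\cB$, let $\overline F$ be the average of the $F_p$ over $p\mid q$. It is $X^\varepsilon$-Lipschitz, and $\|\overline F\|_2^2\le U^{-1/2}$.

Put $\zeta(\omega)=(\theta_\ell^{\pm1}-\lambda)/n\in K$. As a point of $\PP^1$ it is represented by $\theta_\ell\cdot(\theta_\ell^{\pm1}-\lambda,n)\in\cO^2$. It determines $n$, so the hypothesis of Lemma~\ref{lem:sieve} holds for $\bP_{Z/R}$ in dimension one when $R\le X^{1/100}$.

Let $z\in[0,r)$ and $z_p$ be the residues of $\zeta(\omega)$ modulo $\fr$ and $\fp$. Define $t_p\in[0,p)$ by $z+rt_p\equiv z_p\pmod p$. Then $\lambda(\omega\fr\fp)=\lambda+n(z+rt_p)$, and so
\begin{equation}\label{eq:endavg}
\Psi_\cB(\omega\fr)=\frac1{\#\cB}\sum_{p\mid q}F\left(\frac{z/r+t_p}p\right)+o(1).
\end{equation}

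Form at most $q$ cells by fixing all the $z_p$. In a cell, the average in~\eqref{eq:endavg} depends only on $r$ and $z$. Cut $[0,r)$ into runs of $q$ consecutive integers and one shorter run. In a full run starting at $z_0$, the vector $(t_p)_{p\mid q}$ takes each value once, while $z/r$ varies by at most $q/r=o(X^{-\varepsilon})$. By Hoeffding's inequality, the average is within $\beta+o(1)$ of $\overline F(z_0/r)$ for all but a proportion $O(U^{-1/2})$ of the run. By Chebyshev's inequality and the Lipschitz bound, $|\overline F(z_0/r)|\le\beta$ for all but a proportion $O(U^{-1/2})$ of the runs.

Thus $|\Psi_\cB(\omega\fr)|>3\beta$ confines $z$ to a set of $O(U^{-1/2}r)$ residues which depends only on $\fr$ and the cell. By~\eqref{eq:extract} and Lemma~\ref{lem:sieve}, the left side of~\eqref{eq:block} is $O(Y^2U^{-1/4})=o(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:CF}}
Define $\Sigma^*_\psi$ as $\Sigma_\psi$, but with $Y$ in place of $\log n$. We first show that, for any test functions $\psi_\ell$ indexed by the labels,
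\begin{equation}\label{eq:main}
\bE_X\exp\Bigl(\ii\sum_\ell\Sigma^*_{\psi_\ell}(\lambda_\ell,n)\Bigr)\longrightarrow\exp\sum_\ell I(\psi_\ell).
\end{equation}
Fix a small $\eta>0$.

\smallskip
\emph{Step 1: removing the ends.} Let $\varepsilon$ be as in Lemma~\ref{lem:ends}. Choose $0<\sigma\le\min(\eta,\varepsilon/6)$ so small that $\bP(|\cZ_\sigma|\ge\eta/2)\le\eta$ for the processes attached to all the test functions $\psi(x)=\psi_\ell(\pm x)$.

Call $x\in(0,1)$ \emph{regular} if
\[
|\log q_m(x)-m/\kappa|\le Y^{0.7}\quad\text{for }m\le2\kappa\sigma Y
\]
and, for each of these test functions,
\[
|\Sigma(x;M)-\sigma b_\psi|\le\eta\quad\text{for }|M-\kappa\sigma Y|\le Y^{3/4}.
\]
By~\eqref{eq:Levy} and Lemma~\ref{lem:real}, the regular numbers have Lebesgue measure $1-O(\eta)$. Regularity depends only on the first $2\kappa\sigma Y$ partial quotients, and the corresponding intervals have length at least $X^{-5\sigma}$. So the indicator of the union of their interiors has a non-negative $X^{6\sigma}$-Lipschitz minorant with integral $1-O(\eta)$. By Lemma~\ref{lem:ends}, with probability $1-O(\eta)$ we have $n\ge X/Y$ and all of $\{\lambda_\ell/n\}$ and $\{\pm\lambda_\ell^{-1}/n\}$ are regular.

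Assume this, and write $\{\lambda_\ell/n\}=[0;a_1,\ldots,a_l]$. The $a_{m+1}$ with $q_m<\sqrt nX^{-1/2+\sigma}$ are the first $\kappa\sigma Y+O(Y^{0.7})$ partial quotients. The reversed fraction $x^*=[0;a_l,\ldots,a_1]$ is one of $\{\pm\lambda_\ell^{-1}/n\}$, and $n/2\le q_{l-m}\,q_m(x^*)\le n$. So the $a_{m+1}$ with $q_m\ge\sqrt nX^{1/2-\sigma}$ are the first $\kappa\sigma Y+O(Y^{0.7})$ partial quotients of $x^*$. By regularity and~\eqref{eq:window},
\begin{equation}\label{eq:middle}
\left|\Sigma^*_{\psi_\ell}(\lambda_\ell,n)-W_{\psi_\ell}(L_{\ell,0};-1/2+\sigma,1/2-\sigma)\right|\le2\eta .
\end{equation}

\smallskip
\emph{Step 2: cutting the middle.} Let $k$ be given by Lemma~\ref{lem:kwise} for $\eta$ and the processes $\cZ^{(\ell)}$ attached to the $\psi_\ell$. Put $\sigma_0=\sigma$. For $j=0,\ldots,k-1$ in turn, apply Theorem~\ref{thm:lat} with the parameters $\sigma_j$ and $\eta/k^2$ and with each number of lattices from $1$ to $k$. Let $\varepsilon_j$ be the least of the resulting exponents, and put
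\[
\sigma_{j+1}=\min(\sigma_j,\varepsilon_j)/(5k).
\]
The intersection $\cA$ of all the resulting sets $\cG$ is rough and has probability at least $1-\eta$.

Cut $[-1/2+\sigma,1/2-\sigma)$ into a fixed number $J$ of intervals of equal length $t\le\sigma_k$, with left endpoints $\tau_1,\ldots,\tau_J$. The quantity $W_{\psi_\ell}$ in~\eqref{eq:middle} is the sum of the variables
\[
W_{\ell,m}=W_{\psi_\ell}(L_{\ell,\tau_m};0,t),\qquad1\le m\le J .
\]
We claim that, conditionally on $\cA$, any $k$ or fewer of these converge jointly to independent variables with the laws of $\cZ_t^{(\ell)}$.

Among the chosen variables there are at most $k-1$ gaps between consecutive $\tau_m$ with the same label. So for some $j<k$ no gap lies in $[\sigma_{j+1},\sigma_j)$. Group the variables into clusters, by label and by cutting at the gaps of size at least $\sigma_j$. Let $L$ be the first lattice of a cluster. Every variable of that cluster equals $W_{\psi_\ell}(L;s,s+t)$, where the intervals $[s,s+t)$ are disjoint and lie in $[0,\varepsilon_j/5]$. The tuple $\mathbf L$ of these first lattices satisfies the conditions of Theorem~\ref{thm:lat} with $\sigma_j$.

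A continuous $[0,1]$-valued function of the chosen variables is thus a function $F_0(\mathbf L)$. Put
\begin{align*}
F^-(\mathbf L)&=\inf_{\mathbf L'}\bigl(F_0(\mathbf L')+X^{\varepsilon_j}\operatorname{dist}(\mathbf L,\mathbf L')\bigr),\\
F^+(\mathbf L)&=\sup_{\mathbf L'}\bigl(F_0(\mathbf L')-X^{\varepsilon_j}\operatorname{dist}(\mathbf L,\mathbf L')\bigr).
\end{align*}
These are $X^{\varepsilon_j}$-Lipschitz and satisfy $0\le F^-\le F_0\le F^+\le1$. By Lemma~\ref{lem:Haar}(b) they agree outside a set of Haar measure $o(1)$. So Theorem~\ref{thm:lat} gives $\bE_X(F_0\mid\cA)=\int F_0+o(1)$, and Lemma~\ref{lem:Haar}(a) proves the claim.

Conditionally on $\cA$, the vector of all the $W_{\ell,m}$ is therefore tight, and each subsequential limit satisfies the hypotheses of Lemma~\ref{lem:kwise}. Together with~\eqref{eq:middle}, this shows that every limit point of the left side of~\eqref{eq:main} is within $O(\eta)$ of $\exp((1-2\sigma)\sum_\ell I(\psi_\ell))$. Letting $\eta\to0$ proves~\eqref{eq:main}.

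\smallskip
\emph{Step 3: individual moduli.} Applying~\eqref{eq:main} to multiples of $|x|$ shows that $\sum_ma_m\ll Y\log Y$ with probability $1-o(1)$. Also $\log n=Y+O(\log Y)$ with probability $1-o(1)$. Test functions are Lipschitz, so $\Sigma_\psi-\Sigma_\psi^*\to0$ in probability, and~\eqref{eq:main} holds for $\Sigma_\psi$ too.

For $y\in\R^\cE$ and $n>1$ put
\[
C_n(y)=\frac1{\rho(n)}\sum_{\nu\in\cR(n)}\exp\Bigl(\ii\sum_{e}y_e\Sigma_{\psi_e}(\nu^e,n)\Bigr),\qquad C(y)=\exp\sum_eI(y_e\psi_e).
\]
In~\eqref{eq:main} take $\psi_{(1,e)}=y_e\psi_e$, and take $\psi_{(2,e)}$ to be first $0$ and then $-y_e\psi_e$. This gives $\bE_XC_n(y)\to C(y)$ and $\bE_X|C_n(y)|^2\to|C(y)|^2$. Hence $\bE_X|C_n(y)-C(y)|^2\to0$.

By Fourier inversion and dominated convergence, the mean over $\cR(n)$ of any smooth compactly supported function of $(\Sigma_{\psi_e}(\nu^e,n))_e$ tends in probability to its mean under the limit law. A diagonal argument over a countable dense family of such functions produces the required subset of $\cN$ of density one. \qed

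\subsection{Proof of Theorem~\ref{thm:sub}}
Here $\theta$ is a primitive $d$-th root of unity. We check that $\cE=\{e:1\le e<d/2,\ e\ne d/3\}$ is admissible. Each $\theta^e$ has odd order at least $5$, and so degree at least $4$.

For distinct $e,e'\in\cE$, the numbers $1,\theta^e,\theta^{e'},\theta^{e+e'}$ are distinct roots of unity of odd order. So no two of them are proportional over $\Q$, and a minimal rational relation between them has three or four terms. Mann's theorem~\cite{Mann} says that, in a minimal relation with $j$ terms, the ratios of the roots of unity have order dividing $\prod_{p\le j}p$. Here the ratios would thus be cube roots of unity. But any three of the four numbers include two with ratio $\theta^e$, a contradiction.

The first assertion now follows from Theorem~\ref{thm:CF} and~\eqref{eq:BH}. Using $\ds(1,n)=n/12+O(1)$, the identity $\ds(\lambda^{-e},n)=\ds(\lambda^e,n)$, and Remark~\ref{rem:degree} for $e=d/3$, we get
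\[
S(\langle\lambda\rangle,n)=\frac n{12}+2\sum_{e\in\cE}\ds(\lambda^e,n)+O(1).
\]
Finally, $2\#\cE=d-\gcd(d,3)$, and the mean of independent standard Cauchy variables is standard Cauchy. \qed

\section{Comments}
All the randomness in the proof comes from the factorisation of $n$, so the method says nothing about prime moduli. It is natural to conjecture that Theorem~\ref{thm:sub} holds on average over the primes $p\equiv1\pmod d$. This would imply Louboutin's conjecture for each fixed odd $d\ge5$, with proportion exactly $1/2$. It would also show that the mean square of $L(1,\chi)$ over the corresponding odd characters differs from $\pi^2/6$ by $\pi(d-\gcd(d,3))p^{-1}\log p$ times a variable which is asymptotically standard Cauchy.

For composite $n$ this mean square is expressed through the sums $S(H,m)$ for divisors $m$ of $n$, see~\cite[Section~1]{Lou2}. Its limit law would require their joint distribution and a uniform tail bound, which we have not proved. We have also made no attempt to obtain rates of convergence or uniformity in $f$.

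\begin{thebibliography}{99}

\bibitem{ABH} C. Aistleitner, B. Borda and M. Hauke, On the distribution of partial quotients of reduced fractions with fixed denominator, \emph{Trans. Amer. Math. Soc.} 377 (2024).

\bibitem{Bar} P. Barkan, Sur les sommes de Dedekind et les fractions continues finies, \emph{C. R. Acad. Sci. Paris} 284 (1977).

\bibitem{BD} S. Bettin and S. Drappeau, Limit laws for rational continued fractions and value distribution of quantum modular forms, \emph{Proc. Lond. Math. Soc.} 125 (2022).

\bibitem{BP} E. Bombieri and J. Pila, The number of integral points on arcs and ovals, \emph{Duke Math. J.} 59 (1989).

\bibitem{BMS} B. Borda, M. Munsch and I. E. Shparlinski, Pointwise and correlation bounds on Dedekind sums over small subgroups, arXiv:2305.04304.

\bibitem{COU} L. Clozel, H. Oh and E. Ullmo, Hecke operators and equidistribution of Hecke points, \emph{Invent. Math.} 144 (2001).

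\bibitem{DFI} W. Duke, J. B. Friedlander and H. Iwaniec, Equidistribution of roots of a quadratic congruence to prime moduli, \emph{Ann. of Math.} 141 (1995).

\bibitem{ESW} D. El-Baz, A. Str\"ombergsson and H. Wu, The Cauchy distribution of fixed-denominator Dedekind sums, arXiv:2612.39726.

\bibitem{Gal} P. X. Gallagher, A larger sieve, \emph{Acta Arith.} 18 (1971).

\bibitem{HT} R. R. Hall and G. Tenenbaum, \emph{Divisors}, Cambridge Univ. Press, 1988.

\bibitem{HB} D. R. Heath-Brown, The density of rational points on curves and surfaces, \emph{Ann. of Math.} 155 (2002).

\bibitem{HV} H. A. Helfgott and A. Venkatesh, How small must ill-distributed sets be?, in \emph{Analytic Number Theory: Essays in Honour of Klaus Roth}, Cambridge Univ. Press, 2009.

\bibitem{Hick} D. Hickerson, Continued fractions and density results for Dedekind sums, \emph{J. Reine Angew. Math.} 290 (1977).

\bibitem{Hoo} C. Hooley, On the distribution of the roots of polynomial congruences, \emph{Mathematika} 11 (1964).

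\bibitem{IK} M. Iosifescu and C. Kraaikamp, \emph{Metrical Theory of Continued Fractions}, Kluwer, 2002.

\bibitem{Kat} I. K\'atai, A remark on a theorem of H. Daboussi, \emph{Acta Math. Hungar.} 47 (1986).

\bibitem{KiSa} H. Kim and P. Sarnak, Refined estimates towards the Ramanujan and Selberg conjectures, appendix to a paper of H. Kim, \emph{J. Amer. Math. Soc.} 16 (2003).

\bibitem{KS} E. Kowalski and K. Soundararajan, Equidistribution from the Chinese Remainder Theorem, arXiv:2003.12965.

\bibitem{Lou1} S. Louboutin, Dedekind sums, mean square value of $L$-functions at $s=1$ and upper bounds on relative class numbers, \emph{Bull. Pol. Acad. Sci. Math.} 64 (2016).

\bibitem{Lou2} S. Louboutin, Dedekind sums and mean square value of $L(1,\chi)$ over subgroups, arXiv:2406.02802.

\bibitem{LoMu} S. Louboutin and M. Munsch, Mean square values of $L$-functions over subgroups for non primitive characters, Dedekind sums and bounds on relative class numbers, arXiv:2205.01024.

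\bibitem{Mann} H. B. Mann, On linear relations between roots of unity, \emph{Mathematika} 12 (1965).

\bibitem{MW} J. Marklof and M. Welsh, Fine-scale distribution of roots of quadratic congruences, arXiv:2105.02854.

\bibitem{MuSh} M. Munsch and I. E. Shparlinski, Moments and non-vanishing of $L$-functions over thin subgroups, arXiv:2309.10207.

\bibitem{PS} W. Philipp and O. P. Stackelberg, Zwei Grenzwerts\"atze f\"ur Kettenbr\"uche, \emph{Math. Ann.} 181 (1969).

\bibitem{Rib} K. A. Ribet, Galois action on division points of Abelian varieties with real multiplications, \emph{Amer. J. Math.} 98 (1976).

\bibitem{Ser} J.-P. Serre, Divisibilit\'e de certaines fonctions arithm\'etiques, \emph{Enseign. Math.} 22 (1976).

\bibitem{Var} I. Vardi, Dedekind sums have a limiting distribution, \emph{Int. Math. Res. Not.} (1993).

\bibitem{Wal} M. N. Walsh, The inverse sieve problem in high dimensions, arXiv:1105.1551.

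\bibitem{Wel} M. Welsh, The distribution of intersections in $\mathrm{SL}(3,\Z)\backslash\mathrm{SL}(3,\R)$ and lattices related to roots of cubic congruences, arXiv:2509.00898.

\end{thebibliography}

\end{document}
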